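# Truthful Pareto Optimal Exchange with Privacy Against Coalitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study barter among $n$ agents who hold goods of $k$ types. Kannan, Morgenstern, Rogers and Roth gave an individually rational, asymptotically Pareto optimal mechanism that hides each agent's data from any single other agent. They asked whether such a mechanism can be truthful, and what is possible when $m$ agents pool their observations. We answer both questions with one mechanism. It is always feasible and individually rational, it is obviously strategy-proof, and it is differentially private against coalitions of size $m$. With high probability, no Pareto improvement benefits more than $\tilde O(k^5(m+\sqrt m/\epsilon))$ agents. We prove a lower bound of $\Omega(\min\{n,k^2(m+\sqrt m/\epsilon)\})$ that does not assume truthfulness. For fixed $k$, this determines the cost of privacy against coalitions up to logarithmic factors, and shows that truthfulness adds at most such factors. At a slower rate, the same properties can be obtained in every finite exchange system, including exchange of bundles and kidney exchange with short cycles.

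## 1 Introduction

Each of $n$ agents owns one good, belonging to one of $k$ types, and ranks the types. As in kidney exchange, payments are forbidden. A clearinghouse that redistributes the goods would like to promise that:

1. nobody leaves with a worse good than she brought (*individual rationality*);
2. few agents could be helped without hurting someone (*approximate Pareto optimality*); and
3. nobody gains by misstating her ranking (*truthfulness*).

When the input consists of medical records, it should also promise privacy. Kannan, Morgenstern, Rogers and Roth [KMRR15] showed that the first two promises cannot be kept under *joint* differential privacy, where the adversary sees the allocations of all agents but her target. They also showed that both can be kept under *marginal* differential privacy, where she sees one allocation. Their algorithm, PTTC, leaves an $\tilde O(k^{9/2}/(\epsilon n))$ fraction of agents improvable.

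That paper ends with two problems. One is to understand the range between these two adversaries, for which it defines $m$-coalition differential privacy. The other is to make truthful reporting a dominant strategy. The difficulty with the second is that a private exchange must refuse some requests, and it is most likely to refuse the unusual ones. An agent whose first choice is unusual may then do better by asking for her second.

### 1.1 Our Results

Our main result resolves the two problems together. It gives *obvious* strategy-proofness [Li17]. This implies that truth is a dominant strategy for every outcome of the mechanism's coins, and that no group can misreport to the strict benefit of all its members. Throughout, $\tilde O$ hides powers of $\log(nk/(\delta\beta))$, where $\beta$ is the failure probability.

**Theorem 1.1 (Informal).** *There is a polynomial-time, individually rational, obviously strategy-proof mechanism that is $m$-coalition $(\epsilon,\delta)$-differentially private and, with high probability, $\alpha$-approximately Pareto optimal for*
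$$\alpha=\tilde O\left(\frac{k^5}{n}\Big(m+\frac{\sqrt m}{\epsilon}\Big)\right).$$

A variant that gives up truthfulness replaces $k^5$ by $k^3$. The dependence on $n$, $m$ and $\epsilon$ is optimal up to logarithms.

**Theorem 1.2 (Informal).** *Every individually rational, $m$-coalition differentially private mechanism has*
$$\alpha=\Omega\left(\min\Big\{1,\ \frac{k^2}{n}\Big(m+\frac{\sqrt m}{\epsilon}\Big)\Big\}\right).$$

For fixed $k$ and $\epsilon$, and inverse polynomial $\delta$ and $\beta$, the formal statements give an exact threshold: asymptotic Pareto optimality is possible **if and only if $m=o(n)$**. Whenever it is possible, it is possible truthfully.

The method also applies when agents trade bundles, or when trading cycles must be short. In those markets exact efficiency, individual rationality and truthfulness are incompatible even without privacy [Sön99, Bal20].

**Theorem 1.3 (Informal).** *Fix any finite collection of permitted exchanges. For $m=o(n)$, there is an always feasible, individually rational, obviously strategy-proof, $m$-coalition differentially private mechanism that is asymptotically Pareto optimal, uniformly over all profiles of strict preferences.*

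The main idea is to place all risk of refusal on agents who cannot avoid it by lying. Each agent sees a menu of guaranteed trades and at most one further trade, which may later be cancelled. If it is cancelled, she gets her guaranteed menu back, so asking for it costs nothing. Once enough agents hold a trade in this cancellable form, we can guarantee it to later agents, because any excess can be removed from the early holders. Undoing the trades in the reverse of the order in which they became guaranteed clears the market exactly.

### 1.2 Related Work

The closest work is [KMRR15]. We use its model and its definition of coalition privacy. From PTTC we take the ideas of clearing cycles on deliberately underestimated counts and of choosing the traders at random. Our lower bound builds on that paper's counting attack and long-cycle instance.

Differential privacy is due to [DMNS06] and joint differential privacy to [KPRU14]. We coordinate agents through a public board as in [HHRRW14], and maintain it with the tree counters of [DNPR10, CSS11]. Privacy gives approximate truthfulness [MT07]. Exact truthfulness has been obtained using payments [HK12] or by restricting how agents may react to the outcome [NST12].

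Gale's top trading cycles algorithm [SS74] is truthful [Rot82] and has truthful extensions to indifferences [SS13]. It is not obviously strategy-proof [Li17, Tro19]. Guaranteed menus are central to the theory of obvious dominance in [PT23].

Barberà and Jackson [BJ95] showed that, under anonymity and non-bossiness conditions, truthful exchange of divisible goods stays inefficient in large economies. Our mechanisms do not satisfy those conditions. Positive results for large markets relax feasibility [Kov02], relax truthfulness [AB19], or allocate a common supply [Has18]. Nearest to Theorem 1.3 is [JTN25], which uses equilibria with random budgets to obtain exchanges of bundles that are approximately feasible and approximately truthful. We borrow random budgets from that work and from [Bud11].

## 2 Model

Let $\mathcal G$ be a set of $k\ge2$ types of goods, and let $n\ge 2$. Agent $i\in[n]$ has data $x_i=(g_i,\succ_i)$, consisting of an endowment $g_i\in\mathcal G$ and a strict ranking of $\mathcal G$. An *allocation* $\pi:[n]\to\mathcal G$ assigns each type to exactly as many agents as own it. Our mechanisms always output an allocation.

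**Definition 2.1 (IR and $\alpha$-PO).** An allocation $\pi$ is *individually rational* (IR) if $\pi(i)\succeq_i g_i$ for all $i$. It is *$\alpha$-PO* if every allocation that all agents weakly prefer to $\pi$ is strictly preferred by at most $\alpha n$ of them.

**Definition 2.2 (Coalition privacy [KMRR15]).** A mechanism $M$ is *$m$-coalition $(\epsilon,\delta)$-differentially private* if, for every $S\subseteq[n]$ with $|S|\le m$, all inputs $\mathbf x,\mathbf x'$ differing only in the data of one agent outside $S$, and every event $F$,
$$\Pr[M(\mathbf x)_S\in F]\le e^\epsilon\Pr[M(\mathbf x')_S\in F]+\delta .$$

This protects both endowments and rankings. We assume $m\geq1$, $0<\epsilon\le1$ and $0<\delta,\beta\le 1/2$. For incentives we make the usual assumption that the mechanism can verify endowments.

**Definition 2.3 (OSP [Li17]).** An interactive mechanism is *obviously strategy-proof* (OSP) if the following holds at every decision an agent can reach while playing truthfully. The worst outcome she can get by continuing truthfully is at least as good as the best outcome she can get after any other action. Here worst and best range over the mechanism's coins and the other agents' behavior.

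To get a direct mechanism, collect the rankings and play truthfully on each agent's behalf. Fix the coins, and suppose a group changes the outcome by misreporting. The first action that changes belongs to a member of the group, and by OSP she does not strictly gain. In particular, truth is a dominant strategy.

## 3 Lower Bounds

We begin with the limits that coalition privacy imposes on any mechanism, truthful or not.

**Theorem 3.1.** *Let $\delta\le\epsilon$. If an $m$-coalition $(\epsilon,\delta)$-differentially private mechanism is always IR, and on every input is $\alpha$-PO with probability at least $5/6$, then*
$$\alpha n=\Omega\big(\min\{n,\ k^2(m+\sqrt m/\epsilon)\}\big).$$

*Proof sketch.* Suppose a good has $t$ willing sellers and $t$ buyers. Equally many trade on each side. If $t=O(m)$, a coalition can count whether the last seller traded. If $t=O(\sqrt m/\epsilon)$, it can detect the withdrawal of about $1/\epsilon$ sellers by comparing the trading rates of its members on the two sides. In either case privacy forces a constant fraction of the trades to be lost. We attach $k/2$ such goods to a common path of length $k/2$, so that each lost trade hurts about $k/2$ agents. Appendix A has the full proof. ∎

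## 4 Truthful Private Top Trading Cycles

Our mechanism, TPTTC, has four parts.

1. Agents are called one at a time and claim trades. Noisy counts of the claims appear on a public board.
2. A trade that has been claimed often enough becomes guaranteed for later agents.
3. Cycles are cleared on the board. This produces a balanced quota for each trade, slightly below its number of claims.
4. Cancellable claims are removed until every quota is met exactly.

We first describe the procedure for claims and cancellations in a general form, which Section 5 reuses.

**Options.** Each agent belongs to a class $u\in U$. She ranks a set $O_u$ of *options* together with the null option $\bot$, which means not trading. The sets $O_u$ are disjoint, with union $O$. In an exchange market, $U=\mathcal G$, an agent's class is her endowment, and $O_u$ consists of the arcs $(u,v)$ with $v\neq u$.

**Parameters.** There are at most $T=n|U|$ steps. Given a number $L$, set
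$$h=\lceil\log_2T\rceil+1,\qquad Z=\Big\lceil\frac{4h}{\epsilon}\ln\frac{8T|O|}{\delta}\Big\rceil,\qquad E=hZ,$$
$$r=m+1+\Big\lceil\frac{8\sqrt{m\ln(6/\delta)}}{\epsilon}\Big\rceil,\qquad s=L+r+E .$$

**The board.** Let $w_o$ be the number of claims of option $o$ so far. Whenever a dyadic interval of steps ends, we post, for every $o$, the number of claims of $o$ in that interval plus independent noise. The noise takes each integer value $\xi\in[-Z,Z]$ with probability proportional to $e^{-\epsilon|\xi|/(4h)}$. Adding at most $h$ posted numbers gives an integer estimate $\hat w_o$. At all times, and with certainty,
$$|\hat w_o-w_o|\le E. \tag{1}$$

**Claims.** A *schedule* makes the following decisions, using only the board and public coins.

- Between steps, it may permanently *license* any option with $\hat w_o\ge s$. Initially no option is licensed.
- At each step it names a pair $(i,u)$ that it has not named before. It also names a *firm menu* $B$, consisting of $\bot$ and some licensed options in $O_u$, and a set $P$ of unlicensed options in $O_u$.
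- Eventually it stops and announces *quotas* $y\in\mathbb Z_{\ge0}^O$.

If $i$ is not in class $u$, no claim is made at that step. Otherwise she is *called* and claims an element of $B\cup P$. Truthful play is to claim her favorite. If she claims $o\in P$, she is a *volunteer* for $o$.

A schedule is *safe* if, for all inputs, coins and actions, it ends with
$$y_o=0\ \text{ or }\ y_o\le w_o-r\qquad\text{for every }o\in O, \tag{2}$$
$$\sum_{o\in O_u}(w_o-y_o)\le L\qquad\text{for every }u\in U. \tag{3}$$

**Settlement.** Each agent initially holds what she claimed, or $\bot$ if she was never called. We settle the unlicensed options first, in a fixed order. We then settle the licensed ones, from the last licensed to the first.

To settle an option $o$ with $H_o$ current holders, cancel a uniformly random set of $H_o-y_o$ of its volunteers. Each cancelled agent chooses again from her original firm menu and keeps that choice. Truthful play is again to take her favorite. Nothing is posted during settlement.

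**The schedule of TPTTC.** Put $q=r+2E+1$ and $L=kq$. Initially every good is *open*, $y=0$, and each good $u$ has a cursor $t_u=0$. An open good $u$ *points to* an open good $v\neq u$ if
$$\hat w_{uv}-y_{uv}\ge r+E+1.$$
While some good is open, perform the first applicable action below.

1. **(Clear cycle)** If the pointers contain a cycle, choose one by a fixed rule and add $1$ to $y$ on each of its arcs.
2. **(Close)** Otherwise some open good points nowhere. Let $u$ be the first such good. If $t_u=n$, close $u$.
3. **(Call)** Otherwise increase $t_u$ by one and name $(t_u,u)$. Let $B$ consist of $\bot$ and all licensed arcs from $u$ to open goods. Draw $v$ uniformly from $\mathcal G$. If $(u,v)$ is an unlicensed arc to an open good, let $P=\{(u,v)\}$, and otherwise let $P=\emptyset$. After the step, license every arc with $\hat w\ge s$, in a fixed order.

When all goods are closed, announce $y$ and settle.

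**Theorem 4.1.** *TPTTC runs in polynomial time and always outputs an IR allocation. It is OSP and $m$-coalition $(\epsilon,\delta)$-differentially private. With probability at least $1-\beta$ its output is $\alpha$-PO, where*
$$\alpha=O\left(\frac{k^5q+k^2\log(1/\beta)}{n}\right),\qquad q=O\left(m+\frac{\sqrt{m\log(1/\delta)}+\log^2(nk)\log(nk/\delta)}{\epsilon}\right).$$

### 4.1 Feasibility and Truthfulness of TPTTC

**Lemma 4.2.** *Under a safe schedule, settlement can always be carried out. It cancels at most $L$ volunteers for each option, and ends with exactly $y_o$ holders of each option $o$.*

*Proof.* Call $H_o-y_o$ the surplus of $o$. By (2) and (3), the surpluses start nonnegative and sum to at most $L$ in each class.

When an agent volunteers for $o$, that option is unlicensed, while all non-null options in her firm menu are already licensed. They are therefore settled after $o$. So a cancellation lowers the surplus of $o$ by one and raises at most one other surplus by one, namely that of an unsettled option in the same class. It follows that no surplus ever exceeds $L$ and no settled option is disturbed.

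It remains to check that there are enough volunteers. Every holder of an unlicensed option is a volunteer for it. A licensed option had at least $s-E=L+r$ claims when it was licensed, all made by volunteers, and they still hold it when its turn comes. ∎

**Lemma 4.3.** *Under a safe schedule, a truthful agent does at least as well as $\bot$. If $|P|\le1$ at every step, the procedure is OSP.*

*Proof.* An agent who claims an element of $B$ keeps it. A volunteer either keeps her claim or makes a final choice from $B$. So a truthful agent does at least as well as her favorite element of $B$, and $\bot\in B$.

Suppose $|P|\le1$, and let $f$ be her favorite element of $B\cup P$. If $f\in B$, truthful play gives her $f$, and no play gives her more. If $f\in P$, every other claim lies in $B$ and is final. Its outcome is then no better than her worst truthful outcome. Her only other decision is the choice after a cancellation, which is itself final. ∎

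**Lemma 4.4.** *The schedule of TPTTC is safe and performs $O(nk)$ actions. The output is an allocation.*

*Proof.* When $y_{uv}$ is about to increase, $u$ points to $v$, so $w_{uv}-y_{uv}\ge r+1$ by (1). Since $w$ never decreases, (2) holds.

When $w_{uv}$ is about to increase, $v$ is open and $u$ does not point to it, so $w_{uv}-y_{uv}\le r+2E$. Hence $w_{uv}-y_{uv}\le q$ at all times, which gives (3).

There are $nk$ call actions and $k$ closings. There are at most $n$ clearings, because $y\le w$. Finally, $y$ is a sum of cycles. By Lemma 4.2, as many agents move to each good as move away from it. ∎

### 4.2 Pareto Optimality of TPTTC

Every agent is called exactly once, while her own good is open. Say she is *content* if she ends with her favorite among the goods open at that moment.

**Lemma 4.5.** *If at most $K$ agents are not content, the output $\pi$ is $(kK/n)$-PO.*

*Proof.* Suppose everyone weakly prefers $\pi'$ to $\pi$. For each agent who strictly prefers it, draw an arc from $\pi(i)$ to $\pi'(i)$. All other agents have $\pi'(i)=\pi(i)$. The arcs are therefore balanced at every good, and they split into cycles of length at most $k$.

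For a content agent with an arc, $\pi(i)$ was open and $\pi'(i)$ was closed when she was called. Her arc thus leads to a good that closed strictly earlier. So every cycle contains an agent who is not content, and there are at most $K$ cycles. ∎

**Lemma 4.6.** *With probability at least $1-\beta$, only $O(k^4q+k\log(1/\beta))$ agents are not content.*

*Proof.* Say an agent is *at risk* if, when she is called, the arc to her favorite open good is unlicensed. Every other agent finds her favorite in the firm menu and is content.

Whether an agent is at risk is determined before $v$ is drawn. With conditional probability $1/k$ the draw is her favorite, in which case she volunteers.

Just before anyone volunteers for an arc, that arc has $\hat w\le s-1$. By (1), each arc therefore has at most $s+E$ volunteers, and there are at most $V=k^2(s+E)=O(k^3q)$ in total.

Let $K=\lceil 2k(V+1)+8k\ln(1/\beta)\rceil$. The probability that $K$ or more agents are at risk is at most
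$$\Pr[\mathrm{Bin}(K,1/k)\le V]\le e^{-K/(8k)}\le\beta$$
by the Chernoff bound. ∎

### 4.3 Privacy Analysis of TPTTC

The analysis applies to any safe schedule. Fix the public coins, a coalition $S$ with $|S|\le m$, and inputs $\mathbf x,\mathbf x'$ that differ only at $i\notin S$. Let $\tau$ denote the final board. We use two lemmas, both proved in Appendix B.

**Lemma 4.7.** *Outside a set of boards of probability at most $\delta/2$ under $\mathbf x$, we have $\Pr_{\mathbf x}[\tau]\le e^{\epsilon/2}\Pr_{\mathbf x'}[\tau]$.*

**Lemma 4.8.** *If $\tau$ is possible under both inputs, then every event $F$ concerning the outcomes of $S$ satisfies*
$$\Pr_{\mathbf x}[F\mid\tau]\le e^{\epsilon/2}\Pr_{\mathbf x'}[F\mid\tau]+\delta/2.$$

*Proof sketch.* Given the board, only $i$'s claim depends on her data. One additional claim causes one additional cancellation. This may add a holder to a later option, and so on, but the effect never multiplies. By (2), it changes the probabilities of each coalition member's outcomes by a factor $1+O(1/(r-m))$. Each member faces cancellation at most once, so we compose over the $m$ members. ∎

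**Theorem 4.9.** *Every safe schedule gives an $m$-coalition $(\epsilon,\delta)$-differentially private mechanism.*

*Proof.* Sum over the boards that are possible under $\mathbf x$ and satisfy the inequality of Lemma 4.7. These are also possible under $\mathbf x'$, so
$$\Pr_{\mathbf x}[F]\le\frac\delta2+\sum_\tau\Pr_{\mathbf x}[\tau]\Big(e^{\epsilon/2}\Pr_{\mathbf x'}[F\mid\tau]+\frac\delta2\Big)\le e^\epsilon\Pr_{\mathbf x'}[F]+\delta.$$
Now average over the public coins. ∎

Together with Lemmas 4.2–4.6, this proves Theorem 4.1. Two variants follow.

**Corollary 4.10.**

(a) *Without truthfulness, there is an IR, $m$-coalition $(\epsilon,\delta)$-differentially private mechanism that is always $(k^3q/n)$-PO.*

(b) *Without privacy, there is an IR and OSP mechanism that has $\alpha n=O(k^5+k^2\log(1/\beta))$ with probability at least $1-\beta$.*

*Proof.* For (a), never license, and let $P$ contain all arcs from $u$ to open goods. The proof of safety is unchanged. Only cancelled agents fail to be content, and there are at most $q$ of them per arc. Apply Lemma 4.5 and Theorem 4.9.

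For (b), use exact counts and set $E=r=0$, so that $q=1$. Lemmas 4.2–4.6 hold unchanged. ∎

## 5 Allowing Bundles and Short Cycles

An *exchange system* consists of finitely many classes and options, as in Section 4, and a finite set $\mathcal A\subseteq\mathbb Z_{\ge0}^O\setminus\{0\}$ of *elementary exchanges*. An assignment gives each agent $\bot$ or an option of her class. It is *feasible* if the vector counting the holders of each option is a nonnegative integer combination of $\mathcal A$. Preferences are arbitrary strict rankings. IR and $\alpha$-PO are defined as before, over feasible assignments.

We will use Gordan's lemma: the nonnegative integer solutions of a finite homogeneous system of integer linear equations are the nonnegative integer combinations of finitely many solutions.

For kidney exchange with cycles of length at most three, let $\mathcal A$ consist of those cycles. For exchange over a finite list of bundles, a class is an endowment and an option replaces it with another bundle. Feasibility says that the net trades sum to zero, and Gordan's lemma supplies $\mathcal A$. Complementarities are unrestricted.

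**Theorem 5.1.** *Fix an exchange system, $\epsilon$ and $c>0$, and let $\delta,\beta\ge n^{-c}$. There is an always feasible, IR and OSP mechanism that is $m$-coalition $(\epsilon,\delta)$-differentially private and, on every input, is $\alpha$-PO with probability at least $1-\beta$ for*
$$\alpha=O\big(n^{-1/6}\sqrt{\log n}+\sqrt{m/n}\big).$$

Constants in this section depend on the system, $\epsilon$ and $c$. We may assume that $n$ is large. Prices will take over the role of the pointers.

**Sampling.** Order the agents at random, using public coins. The first $\lceil n^{2/3}\rceil$ report their rankings and receive $\bot$. Add Laplace noise of scale $2/\epsilon$ to the histogram of their data, which makes it $\epsilon$-differentially private [DMNS06]. Divide by the sample size, and let $\hat\nu$ be the nearest probability vector.

**Menus.** Let $\Lambda$ be the set of licensed options, and let $p\in\mathbb R^O$, with $p_\bot=0$. For each agent, draw a budget $b$ uniformly from $[0,1]$ and an option $o^*$ uniformly from $O$. An option is *affordable* if $p_o\le b$. For class $u$, let $B$ consist of $\bot$ and the affordable options of $O_u\cap\Lambda$. Let $P=\{o^*\}$ if $o^*$ is affordable and lies in $O_u\setminus\Lambda$, and let $P=\emptyset$ otherwise.

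Write $d_o(p)$ for the probability that a truthful agent drawn from $\hat\nu$ claims $o$.

**Lemma 5.2.** *For every $\hat\nu$ and $\Lambda$, there are $p\in\mathbb R^O$ and $\lambda\in\mathbb R_{\ge0}^{\mathcal A}$ with the following properties. Every $a\in\mathcal A$ has $p\cdot a\le0$, with equality if $\lambda_a>0$. The vector $z=\sum_a\lambda_aa$ satisfies $\|d(p)-z\|_2\le1/n$.*

*Proof.* The budget has no atoms, so $d$ is continuous. Also $\|d(p)\|_2\le1$ and $p\cdot d(p)\le1$.

Let $C$ be the cone generated by $\mathcal A$. Let $\Pi$ be Euclidean projection onto its polar cone $\{p:p\cdot a\le0\text{ for all }a\in\mathcal A\}$. By Brouwer's theorem, $p\mapsto n^2\,\Pi(d(p))$ has a fixed point in the ball of radius $n^2$.

Every vector is the sum of its projections onto a closed convex cone and onto the polar cone, and these projections are orthogonal. At the fixed point, therefore, $d(p)=z+p/n^2$ with $z\in C$ and $p\cdot z=0$. It follows that $\|p\|_2^2/n^2=p\cdot d(p)\le1$, and so $\|d(p)-z\|_2\le 1/n$.

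Write $z=\sum_a\lambda_aa$ with $\lambda\ge0$. The terms $\lambda_a\,p\cdot a$ are nonpositive and sum to zero, so each is zero. ∎

**The schedule.** Set
$$\Delta=n^{2/3}\ln n,\qquad \Delta'=\Delta+E+2,\qquad L=\Big\lceil|O|\Delta'+(\Delta'+r+1)\sum_{a\in\mathcal A}\|a\|_1\Big\rceil.$$
Then $\Delta\le s=O(\Delta+m)$. Put $\rho=\sqrt{s/n}$. We will show that $\alpha=O(\rho)$, so we may assume $\rho\le1$.

Serve the unsampled agents in order, using one step for each pair of an agent and a class. Work in phases. Each phase uses fixed $p,\lambda,z$, given by Lemma 5.2 for the current $\Lambda$.

- If some unlicensed $o$ has $z_o\ge\rho$, fix one such $o$. The phase is *preliminary*. It lasts until $\hat w_o\ge s$, and then $o$ is licensed.
- Otherwise the phase is *final*. It lasts to the end and licenses nothing.

After each agent, add $\lambda$ to a running total $\sigma\in\mathbb R^{\mathcal A}$, and let $W=\sum_a\sigma_aa$. Stop when the agents run out or when $\|\hat w-W\|_\infty>\Delta$. Announce
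$$y=\sum_a\kappa_aa,\qquad \kappa_a=\max\{0,\lfloor\sigma_a-\Delta'-r\rfloor\}.$$

*Proof of Theorem 5.1.* **Safety.** Before the last agent is served, $\|w-W\|_\infty\le\Delta+E$. She changes each coordinate by at most $2$, so $\|w-W\|_\infty\le\Delta'$ at the end.

If $y_o>0$, then some $a$ has $a_o\ge1$ and $\kappa_a>0$. Hence $y_o\le W_o-\Delta'-r\le w_o-r$, which is (2). Condition (3) follows from $\sigma_a-\kappa_a\le\Delta'+r+1$ and the choice of $L$.

Lemmas 4.2 and 4.3 now give feasibility, IR and OSP, since a sampled agent's outcome does not depend on her report. A sampled agent affects the others only through the private histogram. For an unsampled agent, treat that histogram as a public coin and apply Theorem 4.9. This proves privacy.

**Most agents get their favorite affordable option.** Say an agent of the final phase is *at risk* if her favorite among $\bot$ and her affordable options is an unlicensed option. Such an agent volunteers with probability at least $1/|O|$. An agent drawn from $\hat\nu$ is therefore at risk with probability at most
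$$|O|\sum_{o\notin\Lambda}d_o(p)\le|O|^2(\rho+1/n).$$

Let $\nu$ be the empirical distribution of all the data, and $\nu_j$ that of the last $j$ agents in the order. Apply Hoeffding's inequality for sampling without replacement and the Laplace tail bound. With probability at least $1-\beta/2$,
$$\|\hat\nu-\nu\|_1=O(n^{-1/3}\sqrt{\log n}),\qquad \|\nu_j-\nu\|_1=O\big(\sqrt{(\log n)/j}\big)\ \text{ for all }j.$$

Reveal the agents, coins and noise in order. When $j$ agents remain, the next agent's data has conditional law $\nu_j$. Consider the running counts $w_o$ and the running count of agents at risk. By Azuma's inequality, with probability at least $1-\beta/2$, each always stays within $O(\sqrt{n\log n})$ of the sum of its conditional expected increments.

Assume both events. Each count then stays within $O(n^{2/3}\sqrt{\log n})=o(\Delta)$ of the value predicted from $\hat\nu$. Replacing $d(p)$ by $z$ changes the predictions by at most $1$, and $E=O(\log^3n)$. So the schedule does not stop early, and $O(\rho n)$ agents are at risk.

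In a preliminary phase, $W_o$ grows by at least $\rho$ per agent. The phase therefore serves at most $(s+\Delta)/\rho+1=O(\rho n)$ agents. There are at most $|O|$ such phases. If the final phase is never reached, then $n=O(\rho n)$ and there is nothing to prove.

Otherwise let $p$ be the final price vector. Call an agent *regular* if she is served in the final phase and is not at risk. She receives her favorite affordable option, and all but $O(\rho n)$ agents are regular.

Call a copy of $a$ in $y=\sum_a\kappa_aa$ *regular* if $p\cdot a=0$. The final phase adds only to those $\sigma_a$ with $p\cdot a=0$. Each earlier agent adds $\sum_a\lambda_a\le\|z\|_1=O(1)$ to $\sigma$ in total. So all but $O(\rho n)$ of these copies are regular.

**Pareto optimality.** Suppose everyone weakly prefers a feasible $\pi'$ to the output $\pi$. Let its count vector be $\sum_a\kappa'_aa$, and let $I$ be the set of agents who strictly prefer it. Writing $e_o$ for unit vectors and $e_\bot=0$, we have
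$$\sum_{i\in I}(e_{\pi'(i)}-e_{\pi(i)})+\sum_a\kappa_aa+\sum_a\kappa_a'(-a)=0 .$$
This is a zero-sum multiset of vectors from a fixed finite set. By Gordan's lemma it splits into zero-sum blocks of size $O(1)$.

Suppose a block contains an agent, and all its agents and all its terms from the second sum are regular. Take inner products with $p$. Each agent contributes a positive amount, since $p_{\pi'(i)}>b_i\ge p_{\pi(i)}$. Terms from the second sum contribute zero. Terms from the third contribute $-p\cdot a\ge0$. The total is positive, which is a contradiction.

So every block containing an agent has an irregular member, and $|I|=O(\rho n)$. ∎

## 6 Conclusion/Open Problems

Private barter can be made exactly truthful, and it can withstand any coalition of sublinear size. For a fixed number of types of goods, $\tilde\Theta(\min\{n,m+\sqrt m/\epsilon\})$ agents must be left improvable, with or without incentive constraints.

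We have not determined the dependence on $k$. The exponent in Theorem 3.1 is $2$, while our truthful mechanism has exponent $5$. Does truthfulness force a larger exponent than privacy alone?

We also make no claim that the rate in Theorem 5.1 is optimal. Its constants may grow quickly with the exchange system, and its prices come from a fixed-point argument. A mechanism with polynomial running time and polynomial loss in the size of the system would be of particular interest for kidney exchange.

## A Formal Proofs from Section 3

*Proof of Theorem 3.1.* Relabelling the agents uniformly at random preserves all the hypotheses. We may therefore assume that agents with identical data are treated exchangeably.

Let $D=\lfloor1/(20\epsilon)\rfloor$ and $\mu=\lfloor m/2\rfloor$. Changing one agent outside a coalition moves the law of its outcomes by at most $1-e^{-\epsilon}+\delta\le2\epsilon$ in total variation. Changing at most $D$ such agents moves it by at most $1/10$.

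**The market.** Take positive integers $\ell,t$ with $2\ell\le k$ and $\ell(\ell+1)t\le n$. Use goods $c_1,\dots,c_\ell,z_1,\dots,z_\ell$. There are $\ell(\ell+1)t$ active agents, each of whom prefers exactly one good to her own:

- for each $j<\ell$, there are $\ell t$ owners of $c_j$ who want $c_{j+1}$;
- for each $j\le \ell$, there are $t$ owners of $c_\ell$ who want $z_j$, called its *buyers*;
- for each $j\le\ell$, there are $t$ owners of $z_j$ who want $c_1$, called its *sellers*.

All other agents rank their own good first. In an IR allocation, equally many buyers and sellers of $z_j$ trade. Call this number $f_j$. The total number of traders is then $(\ell+1)\sum_jf_j$. To *withdraw* a seller means to move her own good to the top of her ranking.

**Claim.** *We have $\mathbb E f_j\le2t/3$ in each of the following cases:*

1. $t\le\lceil m/2\rceil$;
2. $t\le D$;
3. $D+\mu\le t\le D\sqrt\mu/40$.

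In case 1, fix a seller $i$. The buyers and the other sellers form a coalition of size $2t-1\le m$. Seller $i$ trades exactly when more buyers than sellers trade within this coalition. That event is impossible if $i$ is withdrawn. So she trades with probability at most $\delta\le1/2$.

In case 2, withdraw all $t$ sellers. No buyer can then trade. In the original market, each buyer therefore trades with probability at most $1/10$.

In case 3, form a second market by withdrawing $D$ sellers. Take a coalition of $\mu$ of the remaining sellers and $\mu$ buyers. Let $X$ and $Y$ be the fractions of these two groups that trade.

In either market, $\mu X$ and $\mu Y$ are hypergeometric given $f_j$. So $X-Y$ has conditional variance at most $1/\mu$. Put $\theta=D/(4t)$. By Chebyshev's inequality, $X-Y$ differs from its conditional mean by $\theta$ or more with probability at most $16t^2/(\mu D^2)\le1/100$.

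The conditional mean is $0$ in the original market. In the second market it is $f_j/(t-D)-f_j/t$, which is at least $2\theta$ when $f_j\ge t/2$. Comparing the probabilities of the event $X-Y\ge\theta$ in the two markets gives
$$0.99\,\Pr\nolimits_{\text{second}}[f_j\ge t/2]\le0.01+0.1 .$$
Thus $\Pr_{\text{second}}[f_j\ge t/2]\le1/9$, and a given buyer trades in the second market with probability at most $5/9$. In the original market she trades with probability at most $5/9+1/10<2/3$. This proves the claim.

**The loss.** All active agents can trade at once, and this improves on the output for every active agent who did not trade. Under the claim, the expected number of such agents is at least $\ell(\ell+1)t/3$. By hypothesis it is at most $\alpha n+\ell(\ell+1)t/6$. Therefore
$$\alpha n\ge\ell(\ell+1)t/6. \tag{4}$$

**The parameters.** Let $t_1=\max\{\lceil m/2\rceil,D\}$ and $t^*=\max\{t_1,D\sqrt\mu/40\}$. If $\epsilon>1/20$, then $\sqrt m/\epsilon\le20m$. Otherwise $D\ge1/(40\epsilon)$, and either $m=1$ or $\mu\ge m/3$. In all cases $t^*=\Omega(m+\sqrt m/\epsilon)$.

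Take the largest $\ell$ with $2\ell\le k$ and $\ell(\ell+1)\le n$, and put
$$t_0=\Big\lfloor\min\Big\{t^*,\frac{n}{\ell(\ell+1)}\Big\}\Big\rfloor\ge1.$$
Then $\ell(\ell+1)t_0=\Omega(\min\{n,k^2t^*\})$.

If $t_0\le2t_1$, choose $t=\min\{t_0,t_1\}$, which falls under case 1 or case 2. If $t_0>2t_1$, choose $t=t_0$, which falls under case 3. In both situations $t\ge t_0/2$, and (4) gives the theorem. ∎

## B Formal Proofs from Section 4

*Proof of Lemma 4.7.* A board $\tau$ determines all decisions of the schedule. It therefore determines each agent's claim as a function of her own data. The probability of $\tau$ is the product, over the posted numbers, of the probability that the noise equals the posted number minus the true count.

Hold $\tau$ fixed and replace $x_i$ by $x_i'$. This removes at most one claim and adds at most one. Each step lies in at most $h$ dyadic intervals, so at most $2h$ true counts change, each by one. If no noise value under $\mathbf x$ equals $\pm Z$, the product changes by a factor of at most $e^{2h\cdot\epsilon/(4h)}=e^{\epsilon/2}$.

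There are at most $2T|O|$ noise values. Each equals $\pm Z$ with probability at most $2e^{-\epsilon Z/(4h)}\le\delta/(4T|O|)$. A union bound finishes the proof. ∎

*Proof of Lemma 4.8.* Given $\tau$, the quotas and the order of settlement are the same under both inputs. So are the menus and claims of all agents other than $i$. The outcomes of $S$ are determined by which of its members are cancelled.

Let *run 1* be the settlement under $\mathbf x$. Let *run 0* be the settlement with $i$'s claim replaced by $\bot$. In run 0, condition (3) holds, condition (2) holds with $r-1$ in place of $r$, and each licensed option has at least $L+r-1$ volunteers. So the proof of Lemma 4.2 applies to it.

We show that the laws of the outcomes of $S$ in the two runs satisfy the differential privacy inequality with parameters $(\epsilon/4,\delta/6)$, in both directions. Run 0 is the same for $\mathbf x$ and $\mathbf x'$, and $(1+e^{1/4})\delta/6\le\delta/2$, so this proves the lemma.

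**Generating the runs together.** We maintain the following invariant. The holders of the unsettled options in run 1 are those in run 0, together with at most one *extra* holder, who is outside $S$. The extra holder is either

- (a) not a volunteer for the option she holds, which must then be licensed; or
- (b) agent $i$, holding the option for which she volunteered.

At an option without the extra holder, cancel the same uniformly random set in both runs. At an option with the extra holder, run 1 needs one more cancellation than run 0. There we proceed in three stages.

1. Decide, one at a time, whether each volunteer in $S$ is cancelled. Apply these decisions in both runs.
2. Let $Q$ be the set of volunteers outside $S$ in run 0. Choose the remaining cancellations of run 0 uniformly from $Q$, and apply them in both runs. Let $R\subseteq Q$ be the volunteers who are kept.
3. Make one more cancellation in run 1. In case (a), cancel a uniform member of $R$. In case (b), cancel a uniform member of $R$ with probability $|R|/(|Q|+1)$, and otherwise cancel $i$.

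The agent cancelled in stage 3 chooses $\bot$ or becomes the new extra holder. The invariant is therefore preserved.

Given stage 1, the volunteers kept outside $S$ in run 1 form a uniform subset of the required size. This is immediate in case (a). In case (b), agent $i$ is kept with the correct probability $|R|/(|Q|+1)$, and the rest of the set is uniform whether or not she is kept.

For $b\in\{0,1\}$, let $\mathbb P_b$ be the law of the whole process when stage 1 uses the conditional probabilities of run $b$. Under $\mathbb P_b$, run $b$ has its correct distribution. The members of $S$ have the same outcomes in the two runs, so it suffices to compare $\mathbb P_0$ with $\mathbb P_1$. These laws differ only in the decisions of stage 1. There are at most $m$ such decisions in total, since each agent volunteers at most once.

**One decision.** Suppose that, just before a decision at option $o$, run 0 must still cancel $c$ of the undecided volunteers and keep $a$ of them. The probability of cancellation under $\mathbb P_0$ is $c/(a+c)$. Under $\mathbb P_1$ it is
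$$\frac{c+1}{a+c}\ \text{ in case (a)},\qquad \frac{c+1}{a+c+1}\ \text{ in case (b)}.$$

If $y_o=0$, then $o$ is unlicensed, because a licensed option has $w_o>L$ and would violate (3). We are then in case (b) with $a=0$, and both probabilities equal $1$.

If $y_o>0$, run 0 cancels at least $r-1$ volunteers for $o$. At most $m-1$ have been decided, so $c\ge r-m$. In case (a), run 0 also keeps at least $(L+r-1)-L=r-1$ volunteers. Hence $a\ge r-m$, and the set $R$ in stage 3 is nonempty.

It follows that, for either result of the decision, the two probabilities are within a factor $e^\eta$ of each other, where
$$\eta=\frac1{r-m-1}\le\frac{\epsilon}{8\sqrt{m\ln(6/\delta)}}.$$

**Composition.** Under $\mathbb P_b$, the log-likelihood ratio $\ln(\mathbb P_b/\mathbb P_{1-b})$ is a sum of at most $m$ successively revealed terms, each in $[-\eta,\eta]$. Two distributions that are pointwise within a factor $e^\eta$ have relative entropy at most $\eta(e^\eta-1)\le2\eta^2$ [DRV10]. This bounds the conditional mean of each term.

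By the Azuma–Hoeffding inequality, with probability at least $1-\delta/6$ the sum is at most
$$2m\eta^2+\eta\sqrt{2m\ln(6/\delta)}\le\frac{\epsilon}{32}+\frac{\sqrt2\,\epsilon}{8}<\frac\epsilon4 .$$
Hence $\mathbb P_b[F]\le e^{\epsilon/4}\,\mathbb P_{1-b}[F]+\delta/6$ for both values of $b$, as required. ∎
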